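\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\renewcommand{\P}{\mathop{{}\mathbb{P}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Resilient functions from pairwise correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivanov and Viola constructed explicit monotone depth-3 circuits on $n$ bits that have bias $n^{-1+o(1)}$ and withstand coalitions of size $cn/\log^2n$, together with a version for biased input bits. We give a short proof of their theorem. It works for every $n$ and has a better dependence on the distribution of the bits.

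The variables of our circuit are the edges of a layered expander, and its bias is computed by looking at two subcircuits at a time. No error-correcting code and no inclusion-exclusion is involved. The only results used without proof are Harris's inequality and the existence of explicit expanders.
\end{abstract}

\section{Introduction}

Suppose that $n$ players each announce a bit, and a boolean function of these bits decides the outcome. The function is resilient if a small coalition seldom has any say in the outcome, even after seeing all the other bits. Such functions go back to work on collective coin flipping \cite{BL85}, and they are a component of two-source extractors \cite{CZ16}.

This paper gives a simpler proof of the main theorem of Ivanov and Viola \cite{IV24}, whose terminology we adopt.

\begin{defn}
Let $B_\sigma$ be the distribution of a string of independent bits with mean $\sigma$. Given $f:\zo^n\to\zo$ and $Q\subseteq[n]$, draw the bits outside $Q$ from $B_\sigma$, and let $I_Q(f)$ be the probability that the resulting function of the bits in $Q$ is not constant. Under $B_\sigma$, the function $f$ is \emph{$\rho$-tradeoff resilient} if $I_Q(f)\le\rho|Q|$ for all $Q$, and its \emph{bias} is $|\E[f]-1/2|$.
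\end{defn}

The letter $c$ stands for positive absolute constants that may change between occurrences. A circuit is \emph{explicit} if it can be written down in time $n^c$.\footnote{For this purpose we take $\sigma$ to be a rational number with $c\log n$ bits. Nothing is lost: changing $\sigma$ by $n^{-2}$ changes $B_\sigma$ by at most $1/n$ in statistical distance, which the bounds in Theorem \ref{thm:main} absorb.}

\begin{thm}\label{thm:main}
For every $n\ge2$ and $\sigma\in(0,1/2]$ there is an explicit monotone circuit on $n$ bits, of depth 3 and size $n^c$, that under $B_\sigma$ is $\left(c\sigma^{-1}\cdot\frac{\log^2n}{n}\right)$-tradeoff resilient and has bias at most $c\sigma^{-1}\cdot\frac{\log^4n}{n}$.
\end{thm}

Theorem 4 of \cite{IV24} gives such circuits with resilience $\frac{c\sigma^{-2}}{\log(\sigma^{-1})}\cdot\frac{\log^2n}{n}$ and bias $\sigma^{-2}/n^{1-o(1)}$, provided that $n=vw$ for a prime $v\ge w$ with $\sigma^{-w}$ a fixed constant times $v/\log v$. Since $\log(\sigma^{-1})\le\sigma^{-1}$, Theorem \ref{thm:main} contains their theorem.

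Ivanov and Viola leave open whether a loss in $\sigma$ is needed. The factor $\sigma^{-1}$ is: the Efron--Stein inequality \cite{ES81} gives $\Var(f)\le\sigma(1-\sigma)\sum_iI_{\{i\}}(f)$, so a function with bias at most $1/4$ has $\rho\ge3/(16\sigma n)$.

We briefly review earlier work. Ajtai and Linial \cite{AL93} showed that a random AND of read-once DNFs withstands coalitions of size $cn/\log^2n$, within a factor $c\log n$ of the limit set by the KKL theorem \cite{KKL88}. Chattopadhyay and Zuckerman \cite{CZ16} derandomized the construction with weaker resilience. Meka \cite{Mek17} recovered the full resilience, with constant bias, and \cite{IV24} simplified his construction and reduced the bias. The table compares these explicit monotone circuits under $B_{1/2}$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Citation & Resilience & Bias & Depth & Terms come from\\
\hline
\cite{CZ16} & $n^{-0.99}$ & $n^{-c}$ & 4 & extractor\\
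\hline
\cite{Mek17} & $c\log^2n/n$ & $c$ & 3 & extractor and Reed--Solomon\\
\hline
\cite{IV24} & $c\log^2n/n$ & $n^{-1+o(1)}$ & 3 & expander and Reed--Solomon\\
\hline
Theorem \ref{thm:main} & $c\log^2n/n$ & $c\log^4n/n$ & 3 & expander\\
\hline
\end{tabular}
\end{center}

The laborious part of \cite{IV24} is the bias. As in \cite{CZ16,Mek17}, it is expanded by the Bonferroni inequalities, which calls for the joint behavior of up to $c\log n/\log\log n$ DNFs at once. This is controlled by a sharpened Janson inequality and a design property. To obtain the design a Reed--Solomon code is appended to an expander walk, and the sampling property must then be proved again for the combination. The same bias analysis is reused in \cite{CGRS25}. Wellens \cite{Wel20} has an easier argument, but for a circuit that is neither explicit nor monotone.

\subsection{Proof of Theorem \ref{thm:main}}

We keep the AND of read-once DNFs from \cite{AL93}, and the use of expander walks from \cite{IV24}, where the suggestion is credited to Meka. Three changes shorten the proof.

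First, the DNFs are monotone, so a classical inequality bounds the dependence among all of them by the sum of their \emph{pairwise} covariances. This replaces inclusion-exclusion. Second, we put the variables on the \emph{edges} of the expander. The overlap of two DNFs is then bounded by the number of edge labels they share. Some pairs overlap heavily, but they are too rare to matter, so no design is needed. Third, we analyze only $\sigma\in[1/4,1/2]$, and reach the other values at the end by taking ORs of blocks of bits.

\paragraph*{Two standard facts}
Monotone means non-decreasing, and $\|\cdot\|$ is the spectral norm.

\begin{fact}[Harris \cite{Har60}]\label{fact:harris}
If $f,g:\zo^n\to\mathbb{R}$ are monotone then $\Cov(f,g)\ge0$ under $B_\sigma$.
\end{fact}

\begin{fact}[Expanders]\label{fact:expander}
Let $d:=8^{24}$. For every perfect square $m$ one can compute in time polynomial in $m$ permutations $\pi_1,\dots,\pi_d$ of $[m]$ such that the matrix $A_{j,j'}:=\P_{a\in[d]}[\pi_a(j)=j']$ satisfies $\|A-J\|\le1/17$, where all entries of $J$ are $1/m$.
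\end{fact}

Indeed, the Margulis--Gabber--Galil graph is given by 8 permutations and has $\|A-J\|\le5\sqrt2/8$, see \cite[Theorem 8.2]{HLW06}. Fact \ref{fact:expander} describes its 24th power.

\paragraph*{The circuit}
Fix $\sigma\in[1/4,1/2]$ and an integer $w\ge w_0$, where $w_0$ is a large enough absolute constant. Probabilities over inputs refer to $B_\sigma$. Put
\[
\eps:=\sigma^w,\qquad u:=d^w,\qquad p:=(1-\eps)^v,\qquad m:=\lceil\sqrt v\,\rceil^2,
\]
where $v$ is the least positive integer for which $(1-p)^u\ge1/2$. The following routine estimates are checked in Section \ref{sec:deferred}.

\begin{fact}\label{fact:param}
We have $up\le1$, \ $\frac12\ln u\le\eps v\le\ln(4u)$, and $|(1-p)^u-1/2|\le2\eps$.
\end{fact}

There is one variable for each $(k,j,a)\in[w]\times[m]\times[d]$. Think of it as the edge with label $a$ from vertex $j$ of layer $k$ to vertex $\pi_a(j)$ of layer $k+1$. The number of variables is $wmd=\Theta(w^2/\eps)$.

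\begin{defn}
A label sequence $s\in[d]^w$ and a start $j\in[m]$ determine the walk $j_1:=j$, $j_{k+1}:=\pi_{s_k}(j_k)$. Let $S(s,j):=\{(k,j_k,s_k):k\in[w]\}$ be its set of edges. Define
\[
T_s(x):=\bigvee_{j\in[v]}\ \bigwedge_{e\in S(s,j)}x_e,\qquad C(x):=\bigwedge_{s\in[d]^w}T_s(x).
\]
\end{defn}

Because the $\pi_a$ are permutations, the $v$ terms of $T_s$ are disjoint. Hence $\P[T_s=0]=p$, and independent $T_s$ would give $\E[C]=(1-p)^u$.

\paragraph*{The load}
One quantity drives both parts of the analysis. It is essentially the one in Meka's load-balancing condition \cite{Mek17}. We view a monotone DNF as a list of sets of variables, its terms.

\begin{defn}
The \emph{load} of a set $Q$ of variables on a monotone DNF $F$ is
\[
\ell(F,Q):=\sum_{S\in F:\ S\cap Q\ne\emptyset}\sigma^{|S\setminus Q|}.
\]
\end{defn}

This is the expected number of terms that meet $Q$ and that the coalition $Q$ is able to satisfy. Expansion makes it small on average.

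\begin{lem}\label{lem:load}
If $|Q|\le1/\eps$ then $\E_{s\in[d]^w}\ell(T_s,Q)\le8\eps|Q|$.
\end{lem}

\paragraph*{Resilience and bias}
We apply Lemma \ref{lem:load} twice, once to a coalition and once to a single term. This gives the next two lemmas, respectively.

\begin{lem}\label{lem:resilience}
$C$ is $(c\eps)$-tradeoff resilient.
\end{lem}

\begin{lem}\label{lem:bias}
$C$ has bias at most $cw^2\eps$.
\end{lem}

It remains to pass to arbitrary $n$ and $\sigma$. Changing the bias of bits with AND or OR gates is a familiar device, see for instance \cite{FHHHZ19,CG26}. Here it costs no depth.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma\in(0,1/2]$, and let $b$ be the least integer with $\tau:=(1-\sigma)^b\le1/2$. Then $\tau\in[1/4,1/2]$ and $b\le2/\sigma$. Build $C$ with $\tau$ in the role of $\sigma$. It has $N(w)=\Theta(w^2\tau^{-w})$ variables, and we choose the largest $w\ge w_0$ with $bN(w)\le n$. (If there is none then $\sigma n\le c$, and the claimed bounds hold for every circuit.) We have $2^w\le N(w)\le n<bN(w+1)$, and so
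\begin{equation}\label{eq:size}
w\le\log n,\qquad\tau^w\le c\sigma^{-1}w^2/n.
\end{equation}

Assign to each variable $e$ of $C$ its own block of $b$ input bits. Let $y_e$ be the negated OR of that block, and set $f:=\neg C(y)$. By De Morgan's laws $f$ is a monotone OR-AND-OR circuit, since the ORs over blocks merge into the bottom gates. As $u=d^w\le n^c$, this circuit has size $n^c$ and is explicit.

If the input is drawn from $B_\sigma$ then $y$ is drawn from $B_\tau$, so $f$ and $C$ have the same bias. A coalition $Q$ touches at most $|Q|$ blocks, and $f$ is fixed whenever the other blocks fix $C$. By Lemmas \ref{lem:resilience} and \ref{lem:bias}, $f$ is $(c\tau^w)$-tradeoff resilient with bias at most $cw^2\tau^w$. Now apply \eqref{eq:size}.
\end{proof}

\subsection{Future Directions}

The gap between \cite{AL93} and \cite{KKL88} is untouched by our argument. A more modest question concerns size. We made no effort to keep the exponent small, and it would be interesting to know how close to $n^2$ an explicit depth-3 circuit with this resilience can get.

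\subsection{Organization}

Lemmas \ref{lem:load}, \ref{lem:resilience} and \ref{lem:bias} occupy Sections \ref{sec:load}, \ref{sec:resilience} and \ref{sec:bias}, in this order. Section \ref{sec:deferred} verifies Fact \ref{fact:param}.

\section{Expansion to small load}\label{sec:load}

Lemma \ref{lem:load} is a moment generating function bound for expander walks, of the kind proved by Rao and Regev \cite{RR17}. Like them, we expand over the sets of times at which the walk is hit. The case we need has a short proof.

\begin{proof}[Proof of Lemma \ref{lem:load}]
Let $R\subseteq[w]\times[m]$ be the set of tails $(k,j)$ of the edges in $Q$, so $|R|\le|Q|$. Let $r(s,j)$ count the $k\in[w]$ for which the walk determined by $s$ and $j$ has $(k,j_k)\in R$. If the term $S(s,j)$ meets $Q$ then $r(s,j)\ge1$, and the term contributes at most $\eps4^{r(s,j)}$ to the load. Since $4^r\le\sum_{i\ge1}4^i\binom ri$ for $r\ge1$,
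\[
\E_s\ell(T_s,Q)\le\eps\sum_{i\ge1}4^i\sum_{j\in[m]}\E_s\binom{r(s,j)}{i}.
\]

Define an $R\times R$ matrix $M$ by $M_{(k,j),(k',j')}:=(A^{k'-k})_{j,j'}$ if $k<k'$, and $0$ otherwise. For uniform $s$ and $j\in[m]$, the walk is a Markov chain with transition matrix $A$ and uniform marginals. Summing the probability that it visits $i$ given elements of $R$, listed by increasing layer, gives
\[
\sum_{j\in[m]}\E_s\binom{r(s,j)}{i}=\mathbf 1^{\top}M^{i-1}\mathbf 1\le|Q|\cdot\|M\|^{i-1}.
\]

As $A$ is doubly stochastic, $A^g=J+(A-J)^g$ for $g\ge1$. Split $M=M_0+\sum_{g\ge1}M_g$ accordingly. The entries of $M_0$ are $0$ or $1/m$, so $\|M_0\|\le|R|/m\le1/(\eps v)\le1/16$, by Fact \ref{fact:param} and because $w$ is large. For $g\ge1$, $M_g$ is a submatrix of the block matrix with $(A-J)^g$ in the blocks $(k,k+g)$ and zeros elsewhere, so $\|M_g\|\le17^{-g}$. Therefore $\|M\|\le1/16+1/16=1/8$, and
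\[
\E_s\ell(T_s,Q)\le\eps|Q|\sum_{i\ge1}4^i8^{-(i-1)}=8\eps|Q|.\qedhere
\]
\end{proof}

\section{Small load to resilience}\label{sec:resilience}

The argument here is the standard one \cite{AL93,CZ16,Mek17,IV24}. We state its main step for arbitrary monotone DNFs, so that it can be used again for the bias.

\begin{prop}\label{prop:dnf}
Let $F$ be a monotone DNF, and let $F^0$ and $F^1$ be obtained from $F$ by setting all variables in $Q$ to $0$ and to $1$, respectively. Then
\[
I_Q(F)=\P[F^0=0]-\P[F^1=0]\le\ell(F,Q)\cdot\P[F^0=0].
\]
\end{prop}

\begin{proof}
$F$ is not fixed exactly when $F^0=0$ and $F^1=1$. In that case some term $S$ that meets $Q$ has all variables of $S\setminus Q$ equal to 1. For a given $S$, Harris's inequality shows that this happens together with $F^0=0$ with probability at most $\sigma^{|S\setminus Q|}\P[F^0=0]$. Sum over $S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:resilience}]
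We may assume $|Q|\le1/\eps$, as otherwise the bound is trivial. At least $v-|Q|$ terms of $T_s$ avoid $Q$, so $\P[T_s^0=0]\le p(1-\eps)^{-1/\eps}\le c/u$. If every $T_s$ is fixed then so is $C$. By Proposition \ref{prop:dnf} and Lemma \ref{lem:load},
\[
I_Q(C)\le\sum_sI_Q(T_s)\le c\E_s\ell(T_s,Q)\le c\eps|Q|.\qedhere
\]
\end{proof}

\section{Small load to small bias}\label{sec:bias}

We first reduce to pairs. The following is a boolean form of Newman's inequality for associated random variables \cite{New80}; see also \cite{BK00}. To our knowledge it has not been applied to these circuits before.

\begin{prop}\label{prop:newman}
For monotone boolean functions $f_1,\dots,f_u$,
\[
0\le\E\prod_if_i-\prod_i\E f_i\le\sum_{i<i'}\Cov(f_i,f_{i'}).
\]
\end{prop}

\begin{proof}
We use induction on $u$, the case $u=1$ being trivial. With $g:=f_1\cdots f_{u-1}$, the middle expression equals
\[
\Cov(g,f_u)+\E f_u\cdot\Big(\E g-\prod_{i<u}\E f_i\Big).
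\]
Both $g$ and $f_1+\dots+f_{u-1}-g$ are monotone, the latter because $g$ can rise only when some $f_i$ does. Harris's inequality thus gives $0\le\Cov(g,f_u)\le\sum_{i<u}\Cov(f_i,f_u)$.
\end{proof}

Next we bound a single pair. For $s,t\in[d]^w$, let $h(s,t)$ be their Hamming distance and put
\[
\Delta(s,t):=\frac{\eps}{1-\eps}\sum_{S\in T_s}\ell(T_t,S).
\]
Part (2) below is an instance of Janson's inequality \cite{Jan90}. We derive it from Proposition \ref{prop:dnf} by the argument of Boppana and Spencer \cite{BS89}.

\begin{prop}\label{prop:pair}
For $s\ne t$ we have (1) $\Delta(s,t)\le\frac43\ln(4u)\cdot2^{-h(s,t)}$, and (2) $\P[T_s=T_t=0]\le p^2e^{\Delta(s,t)}$.
\end{prop}

\begin{proof}
(1) Let $S$ be a term of $T_s$ and $h:=h(s,t)$. In a layer $k$ with $s_k\ne t_k$, the DNFs $T_s$ and $T_t$ use different edges. So the sizes $r_1,r_2,\dots$ of the nonempty intersections of $S$ with the disjoint terms of $T_t$ add up to at most $w-h$. A sum of numbers that are all at least 2 is at most their product, and hence
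\[
\ell(T_t,S)=\eps\sum_i\sigma^{-r_i}\le\eps\sigma^{-(w-h)}\le2^{-h}.
\]
Sum over the $v$ terms $S$, using $\eps v\le\ln(4u)$ and $\eps\le1/4$.

(2) Start from $T_t$, which is 0 with probability $p$, and add the terms of $T_s$ to it one by one. Let $F$ be the current DNF and $S$ the next term. The terms added so far avoid $S$, so $\ell(F,S)=\ell(T_t,S)=:\ell$, and $\ell\le1$ by the proof of (1). Proposition \ref{prop:dnf} with $Q=S$ gives
\[
\P[F=0\text{ and }S\text{ is satisfied}]=\eps\P[F^1=0]\ge\eps(1-\ell)\P[F^0=0]\ge\eps(1-\ell)\P[F=0].
\]
Adding $S$ therefore multiplies $\P[F=0]$ by at most $1-\eps+\eps\ell\le(1-\eps)e^{\eps\ell/(1-\eps)}$. The product of these $v$ bounds is $pe^{\Delta(s,t)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bias}]
Note that $\Cov(T_s,T_t)=\P[T_s=T_t=0]-p^2$. By Propositions \ref{prop:newman} and \ref{prop:pair}(2), and since $up\le1$,
\[
|\E[C]-(1-p)^u|\le p^2\sum_{s\ne t}\big(e^{\Delta(s,t)}-1\big)\le\max_s\E_t\Big[\big(e^{\Delta(s,t)}-1\big)\mathbf 1_{t\ne s}\Big].
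\]
Fix $s$ and split the expectation according to $h(s,t)$.

If $h(s,t)>w/6$, Proposition \ref{prop:pair}(1) gives $\Delta(s,t)\le cw2^{-w/6}\le1$, so $e^{\Delta(s,t)}-1\le2\Delta(s,t)$. Apply Lemma \ref{lem:load} to each term of $T_s$, a set of size $w\le1/\eps$. These $t$ contribute at most
\[
2\E_t\Delta(s,t)\le\frac{2\eps v}{1-\eps}\cdot8\eps w\le cw^2\eps.
\]

If $1\le h(s,t)\le w/6$, Proposition \ref{prop:pair}(1) gives $e^{\Delta(s,t)}\le(4u)^{2/3}$. A union bound over the set of positions where $s$ and $t$ agree shows that this case has probability at most $2^wu^{-5/6}$. These $t$ contribute at most
\[
c\,2^wu^{-1/6}=c\,(2d^{-1/6})^w\le c\,4^{-w}\le c\eps.
\]

Thus $|\E[C]-(1-p)^u|\le cw^2\eps$, and $(1-p)^u$ is within $2\eps$ of $1/2$ by Fact \ref{fact:param}.
\end{proof}

\section{Deferred proof}\label{sec:deferred}

\begin{proof}[Proof of Fact \ref{fact:param}]
Let $p':=(1-\eps)^{v-1}\le2p$. By the choice of $v$,
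\[
e^{-up}\ge(1-p)^u\ge1/2>(1-p')^u\ge1-up'.
\]
Hence $1/4\le up\le1$. Together with $e^{-2\eps v}\le p\le e^{-\eps v}$, this gives the bounds on $\eps v$. Finally,
\[
0\le(1-p)^u-1/2\le(1-p)^u-(1-p')^u\le u(p'-p)=\eps up'\le2\eps.\qedhere
\]
\end{proof}

\end{document}
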